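# A short proof of the excluded-minor theorem for the twin-width of subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ahn, Chakraborti, Hendrey and Oum characterised, by excluded minors, the multigraphs whose (≥2)-subdivisions have twin-width at most $d$, for each $d\le 3$. We give a much shorter, self-contained proof of their theorem. The cases $d=2$ and $d=3$ are treated together, with one invariant for the lower bound and one construction for the upper bound. No tree-decomposition and no external classification theorem is used.

## 1. Introduction

Graphs are finite and simple; multigraphs may have loops and parallel edges. A *(≥k)-subdivision* $H$ of a multigraph $G$ is obtained by subdividing every edge at least $k$ times. The vertices of $G$ are the *original* vertices of $H$, and the others are *inner*.

For a partition $\mathcal P$ of $V(H)$, the quotient $H/\mathcal P$ has the parts as vertices, two parts being adjacent if an edge of $H$ joins them. An edge of $H/\mathcal P$ is *black* if its two parts are completely joined in $H$, and *red* otherwise. The *width* of $\mathcal P$ is the maximum number of red edges at a part. The *twin-width* $\operatorname{tww}(H)$ [3] is the least $d$ such that one can pass from the partition into singletons to $\{V(H)\}$, merging two parts at a time, through partitions of width at most $d$. It does not increase under taking induced subgraphs.

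Put
$$\mathcal F_2=\{K_4\},\qquad \mathcal F_3=\{K_6^-,\ \overline{C_7},\ C_5+\overline{K_2},\ K_{3,\hat1,3},\ Q_3,\ V_8\}.$$
Here $K_6^-$ is $K_6$ minus an edge, $+$ between graphs denotes the join, $Q_3$ is the cube and $V_8$ is the Wagner graph. The graph $K_{3,\hat1,3}$ consists of a $K_{3,3}$ with sides $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, and a vertex $v$ adjacent to $a_1,a_2,b_1,b_2$. Let $C_1$ be a single vertex with a loop.

**Theorem 1** (Ahn, Chakraborti, Hendrey and Oum [1]). *Let $H$ be a (≥2)-subdivision of a multigraph $G$.*

*(i) $\operatorname{tww}(H)\le3$ if and only if $G$ has no minor in $\mathcal F_3$.*

*(ii) $\operatorname{tww}(H)\le2$ if and only if $G$ has no $K_4$ minor.*

*If $H$ has girth at least 5, then also:*

*(iii) $\operatorname{tww}(H)\le1$ if and only if $G$ has no minor in $\{K_{1,3},C_1\}$.*

*(iv) $\operatorname{tww}(H)=0$ if and only if $G$ has no minor in $\{K_2,C_1\}$.*

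### Previous work

Bergé, Bonnet and Déprés [2] showed that sufficiently long subdivisions of any graph have twin-width at most 4. Theorem 1 determines when 4 is attained.

The only proof I know of is the original one. It obtains the lower bounds in (i) and (ii) from two separate case analyses of "segregated models". For the upper bound in (i), it invokes a classification theorem of Lewchalermvongs and Ananchuen [6] and builds a tree-decomposition with nine types of bag. It then determines, type by type, which families of triangles can be adhesion sets, and constructs contraction sequences for each.

### What is new

We prove Theorem 1 through a new equivalent condition that involves no edge colours. Fix $d$, and call a vertex *small* if its degree is at most $d$ and *large* otherwise. A *fusion* identifies two small vertices, adjacent or not, provided that the resulting vertex is small. Loops and parallel edges are discarded. A graph is *$d$-collapsible* if fusions reduce it to one vertex.

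The *incidence graph* $I(G)$ has vertex set $V(G)\cup E(G)$, with each edge of $G$ adjacent to its one or two ends.

**Theorem 2.** *Let $d\in\{2,3\}$ and let $H$ be a (≥2)-subdivision of a nonempty multigraph $G$. The following are equivalent:*

*(a) $G$ has no minor in $\mathcal F_d$;*

*(b) $I(G)$ is $d$-collapsible;*

*(c) $\operatorname{tww}(H)\le d$.*

There are three simplifications.

- For (c)⇒(a), we track an ordinary minor in a graph canonically attached to each partition (Section 3).
- For (a)⇒(b), we need to find only one local reduction, so there is no decomposition and no analysis of adhesion sets (Sections 4–6). The part of [6] used in [1] receives a short direct proof (Lemma 7).
- For (b)⇒(c), one construction handles all graphs, including loops and parallel edges (Section 6).

The properties of $\mathcal F_3$ in Lemma 3 were observed in [1]. The ideas of following a minor along a contraction sequence and of keeping paths of length three apart from longer ones also come from [1]. Reductions that replace triangles by claws, and never the reverse, were studied for planar graphs by Politof and by El-Mallah and Colbourn; see [5].

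No result of these papers is assumed. Besides elementary facts, we use only Menger's theorem and Dirac's theorem [4] that every nonempty graph of minimum degree at least 3 has a $K_4$ minor.

**Notation.** $N(Z)$ is the set of vertices outside $Z$ with a neighbour in $Z$, and $N[Z]=Z\cup N(Z)$. A *cubic* vertex has degree 3. *Cubic twins* are two cubic vertices with the same neighbourhood. A *model* of a minor is its family of disjoint connected *branch sets*.

All graphs in $\mathcal F_2\cup\mathcal F_3$ have minimum degree at least 3. Hence:

**(D)** Having a minor in $\mathcal F_d$ is unaffected by subdividing an edge, or by contracting an edge that has an end of degree at most 2.

## 2. Gluing along three vertices

Call a graph *free* if it has no minor in $\mathcal F_3$. Each member of $\mathcal F_3$ has at least 12 edges and satisfies $|E|-|V|\ge4$. Since the number of edges and the cycle rank are minor-monotone:

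**(E)** A graph with at most 11 edges is free. So is a connected graph with $|E|-|V|\le3$.

A *cut* of a graph is a partition $(U_1,X,U_2)$ of its vertices such that $|X|\le3$, the *sides* $U_1,U_2$ are nonempty, and no edge joins the sides. It is *proper* if each side has at least two vertices. A graph is *solid* (that is, internally 4-connected) if:

**(S1)** its minimum degree is at least 3, and no cubic vertex lies in a triangle;

**(S2)** it has no proper cut.

The *ΔY-operation* on a triangle deletes its three edges and adds a new vertex adjacent to its three vertices. A triangle is *safe* if this operation produces a free graph.

Note that two disjoint 4-cycles joined by a perfect matching always form $Q_3$ or $V_8$.

**Lemma 3.** *Every $F\in\mathcal F_3$ is solid and has no safe triangle.*

*Proof.* (S1) is immediate. A proper cut gives a 4-cycle in the complement, and the complements of the first four graphs have none. (The complement of $K_{3,\hat1,3}$ is two triangles joined by a path of length two.) In a graph with eight vertices, a proper cut gives a pair $Z$ with $|N(Z)|\le3$: take two vertices of the smaller side. The graphs $Q_3$ and $V_8$ have no such pair, being cubic, triangle-free and without twins.

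Now apply a ΔY-operation, with new vertex $z$. Label $K_6^-$ by $1,\dots,6$, with $56$ missing. Up to symmetry the triangle is $123$ or $125$. The result contains $K_{3,\hat1,3}$, with sides $\{1,2,3\},\{z,5,6\}$ in the first case and $\{1,2,5\},\{z,3,4\}$ in the second.

The graphs $Q_3$ and $V_8$ have no triangle. Each of the other three has one triangle up to symmetry, and the result contains $Q_3$ or $V_8$:

| $F$ | triangle | two 4-cycles | matching |
|---|---|---|---|
| $\overline{C_7}$ on $\mathbb Z_7$, with $i\sim i\pm1,\,i\pm2$ | $123$ | $z102,\ 3465$ | $z3,\ 16,\ 05,\ 24$ |
| cycle $12345$ joined to $p,q$ | $p12$ | $zp51,\ 234q$ | $z2,\ p3,\ 54,\ 1q$ |
| $K_{3,\hat1,3}$ | $va_1b_1$ | $zva_2b_1,\ a_1b_2a_3b_3$ | $za_1,\ vb_2,\ a_2b_3,\ b_1a_3$ |

∎

**Lemma 4.** *Let $\Gamma=\Gamma_1\cup\Gamma_2$, where $S=V(\Gamma_1)\cap V(\Gamma_2)$ has at most three vertices. Let $\Gamma_i^+$ be $\Gamma_i$ with a new vertex $y$ adjacent to all of $S$. If $\Gamma_1^+$ and $\Gamma_2^+$ are free, then so is $\Gamma$.*

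*Proof.* Suppose that $\Gamma$ has a model of $F\in\mathcal F_3$. Let $X\subseteq V(F)$ index the branch sets meeting $S$, and let $U_i$ index those contained in $\Gamma_i-S$. By (S2) for $F$, we may assume $|U_2|\le1$. Restrict the branch sets indexed by $U_1\cup X$ to $\Gamma_1$. Every edge of $F$ with an end in $U_1$ is still represented. Every component of a restricted set indexed by $X$ meets $S$.

Suppose that $|X|\le2$. Then $U_2=\emptyset$ by (S1). If $X\neq\emptyset$, add $y$ to a branch set with the most vertices in $S$. Any other branch set meeting $S$ does so in just one vertex, so it is still connected, and it is adjacent to $y$. Thus $F$ is a minor of $\Gamma_1^+$, a contradiction.

So $|X|=3$. Each of the three restricted sets has exactly one vertex in $S$ and is therefore connected. Hence $\Gamma_1^+$ has as a minor the graph $F'$ obtained from $F-U_2$ by deleting the edges within $X$ and adding $y$ adjacent to $X$.

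- If $U_2\ne\emptyset$, then $F'\cong F$ by (S1).
- If $U_2=\emptyset$ and $X$ is a triangle, then $F'$ is not free by Lemma 3.
- Otherwise some vertex of $X$ meets all edges of $F[X]$. Contracting $y$ into it restores $F$.

Each case contradicts the freeness of $\Gamma_1^+$. ∎

**Corollary 5.** *A graph that is not free remains so after (a) a ΔY-operation, or (b) identifying two vertices $u,v$ with $|N(\{u,v\})|\le3$.*

*Proof.* Apply Lemma 4, with $\Gamma_2$ formed by the triangle in (a), and by $u,v$ and their incident edges in (b). Let $\Gamma_1$ be the graph with the triangle's edges, respectively $u$ and $v$, deleted. Then $\Gamma_2^+$ has at most 10 edges, so it is free, and $\Gamma_1^+$ is the resulting graph. ∎

## 3. The lower bound

**Proposition 6.** *Let $d\in\{2,3\}$, let $G$ have a minor in $\mathcal F_d$, and let $H$ be a (≥2)-subdivision of $G$. Then $\operatorname{tww}(H)>d$.*

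*Proof.* By passing to an induced subgraph of $H$, we may assume that $G$ is simple. Then $H$ has no 4-cycle. So in any quotient of $H$, a non-singleton part has at most one black neighbour, and that neighbour is a singleton. Call a black edge with a non-singleton end a *stalk*. Let $H_{\mathcal P}$ be $H/\mathcal P$ with all stalks contracted.

For the partition into singletons, $H_{\mathcal P}=H$. For the one-part partition, it is a single vertex. It therefore suffices to prove the following.

> Let $\mathcal P'$ arise from $\mathcal P$ by merging $U$ and $V$ into $X$, where both partitions have width at most $d$. If $H_{\mathcal P}$ has a minor in $\mathcal F_d$, then so does $H_{\mathcal P'}$.

Let $\Gamma$ be $H/\mathcal P$ with the stalks not incident with $U$ or $V$ contracted. Then $H_{\mathcal P}$ is a contraction of $\Gamma$, so $\Gamma$ has a minor in $\mathcal F_d$. Moreover, $H_{\mathcal P'}$ is obtained from $\Gamma$ by identifying $U$ and $V$ and then contracting the stalk at $X$, if there is one.

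**Case 1: $X$ has a stalk to an original vertex $w$.** Then $H_{\mathcal P'}$ is $\Gamma$ with $Uw$ and $Vw$ contracted. Either $Uw$ is the only stalk at $U$, or $U$ is a single inner vertex. In the latter case $U$ has degree at most 2, and it has no stalk because its neighbour $w$ is a singleton part. The same holds for $V$. Thus $H_{\mathcal P'}$ arises from $H_{\mathcal P}$ by at most two contractions as in (D).

**Case 2: $X$ has a stalk to an inner vertex $w$.** Then $U$ and $V$ are the two neighbours of $w$ in $H$, and at least one of them is inner. Contracting the path $UwV$ of $\Gamma$ takes two contractions as in (D).

**Case 3: $X$ has no stalk.** All edges at $X$ are red, so $S=N_\Gamma(\{U,V\})$ has at most $d$ vertices. For $d=3$, apply Corollary 5(b).

For $d=2$, lift a $K_4$ model from $H_{\mathcal P}$ to $\Gamma$. If no branch set is contained in $\{U,V\}$, the model survives the identification: remove $U,V$ and give $X$ to a branch set meeting $S$, if there is one.

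Otherwise, since the branch sets pairwise touch, each of them meets $S$ or is contained in $\{U,V\}$. As $|S|\le2$, both $\{U\}$ and $\{V\}$ are branch sets. Hence $U$ and $V$ are adjacent and have degree at least 3 in $H/\mathcal P$. They have no stalks, because the model was lifted from $H_{\mathcal P}$. But a non-singleton part without a stalk has degree at most 2, and so does a single inner vertex. So $U$ and $V$ are adjacent original vertices, which is impossible. ∎

## 4. Solid free graphs

A solid graph $K$ has two further properties.

**(S3)** In every cut $(U_1,X,U_2)$, one side is a single cubic vertex with neighbourhood $X$. In particular, $X$ is independent and $|X|=3$.

**(S4)** If $|V(K)|\ge7$ and $y$ is cubic, then $K-N[y]$ is connected.

The first is immediate. If the second failed, then $y$ together with a smallest component of $K-N[y]$ would be a side of a proper cut.

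**Lemma 7.** *Let $K$ be a solid graph with at least eight vertices and no $Q_3$ or $V_8$ minor. Then $K$ is 4-regular, has nine vertices, and is an edge-disjoint union of six triangles.*

The graph found in the proof is the line graph of $K_{3,3}$.

*Proof.* Call a cycle *long* if it has length at least 4. The key fact is that **$K$ has no two disjoint long cycles.** Four disjoint paths between two such cycles would give a $Q_3$ or $V_8$ minor. If there are no such paths, Menger's theorem gives a cut with one cycle in $U_1\cup X$ and the other in $U_2\cup X$. But by (S3), one of these two sets induces a star.

Every 2-connected graph with at least four vertices has a long cycle. So $K$ has one, and for every long cycle $C$, the blocks of $K-C$ have at most three vertices. If $K-C$ is nonempty, one of the following therefore holds.

**(A)** Some vertex has degree at most 1 in $K-C$. By (S1), it has two neighbours on $C$ that are not consecutive.

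**(B)** Every end-block of $K-C$ is a triangle $uvw$ in which $u$ and $v$ have degree 2 in $K-C$. By (S1), each of $u,v$ has at least two neighbours on $C$. By (S2), together they have at least three.

Here an end-block is a block containing at most one cutvertex.

*There is a 4-cycle.* Suppose that a shortest long cycle $C$ has length $\ell\ge5$. It has no chord, so $K-C$ is nonempty. In case (A) we get a long cycle of length at most $\ell/2+2<\ell$. In case (B), a common neighbour $c\in C$ of $u$ and $v$ would give the 4-cycle $uwvc$. So their neighbours divide $C$ into at least four arcs, and two of these join a neighbour of $u$ to a neighbour of $v$. The shorter of the two has length at most $(\ell-2)/2$. With $u$ and $v$ it again forms a long cycle of length at most $\ell/2+2$, a contradiction.

Now choose a 4-cycle $C$ for which $K-C$ has as many edges as possible.

**Case (A) is impossible.** Write $C=at_1bt_2$, where the vertex $t_3$ given by (A) is adjacent to $a$ and $b$. Put $T=\{t_1,t_2,t_3\}$ and $R=K-T-\{a,b\}$, so $|V(R)|\ge3$. Exchanging $t_3$ with $t_1$ or $t_2$ gives another 4-cycle. By the choice of $C$,
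$$\text{each vertex of } T \text{ has at most one neighbour in } R. \tag{1}$$
From now on the three vertices of $T$ play symmetric roles. By (S3), every component of $R$ has at least two neighbours in $T$. So $R$ is connected, by (1).

Call a vertex of $R$ a *tip* if it is not a cutvertex of $R$. As $R$ has no long cycle, a tip is either a leaf of $R$, or has degree 2 in $R$ and lies in a triangle. By (S1), it has at least two neighbours in $T\cup\{a,b\}$.

*No tip has two neighbours in $T$.* Suppose that a tip $x$ is adjacent to $t_1$ and $t_2$. Then $t_3$ has a neighbour $r$ in $R-x$, since otherwise $\{a,b,x\}$ gives a proper cut. As $\{x,r\}$ does not separate $K$, some vertex of $R-\{x,r\}$ is adjacent to $a$ or $b$, say $b$. A path to it from $r$ in $R-x$ completes a long cycle through $b,t_3,r$. This cycle is disjoint from $at_1xt_2$, a contradiction.

Thus every tip is adjacent to $a$ or $b$, and by (S1) every leaf of $R$ is adjacent to both. A connected graph is a path or has at least three non-cutvertices. So we may assume that $a$ is adjacent to two tips. As $|V(R)|\ge3$, these are joined in $R$ by a path of length at least 2, which forms a long cycle with $a$. Hence $T\cup\{b\}$ contains no long cycle, and $T$ spans at most one edge. By (1), we may assume that $t_3$ is cubic, with neighbours $a$, $b$ and some $r\in R$.

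By (S1), $r$ is adjacent to neither $a$ nor $b$, so it is a cutvertex of $R$. But $K-N[t_3]$ is connected by (S4). By (1), it follows that $R-r$ has exactly two components $R_1,R_2$, that $t_i$ has its neighbour in $R_i$, and that $t_1t_2$ is an edge.

Now $N(R_i)\subseteq\{a,b,r,t_i\}$, so by (S3) both $a$ and $b$ have neighbours in $R_i$. We can close the path $at_2t_1$ through $R_1$, and the path $bt_3r$ through $R_2$. This gives two disjoint long cycles, a contradiction.

**Case (B).** The graph $R=K-C$ has at least four vertices, so it has at least two end-blocks. Take any two, $uvw$ and $u'v'w'$, labelled as in (B).

For each $c\in C$, we can choose distinct neighbours of $u'$ and $v'$ on the path $C-c$. They give a long cycle within $(C-c)\cup\{u',v'\}$. So there is no long cycle within $(R-\{u',v'\})\cup\{c\}$.

Let $Z$ be the component of $R-\{u',v'\}$ containing $uvw$. Each of $u,v$ is joined to every other vertex of $Z$ by a path in $Z$ of length at least 2. Hence a vertex of $C$ adjacent to $u$ or $v$ has no second neighbour in $Z$. It follows that the neighbourhoods of $u$ and $v$ partition $V(C)$ into two pairs, and that no other vertex of $Z$ has a neighbour on $C$.

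The set $V(Z)\setminus\{u,v,w,w'\}$ has all its neighbours in $\{w,w'\}$, so it is empty by (S3). Since $w$ has degree at least 4 by (S1), we get $w=w'$. This holds for any two end-blocks. So $R$ is connected and consists of the two triangles $uvw$ and $u'v'w$.

The edges of $C$ between $N(u)$ and $N(v)$ are either two opposite edges or all four, and each forms a 4-cycle with $uv$. The same holds for $u'v'$. These two sets of edges must be disjoint, or we get two disjoint 4-cycles. So we can label $C=c_1c_2c_3c_4$, exchanging $u',v'$ if necessary, so that
$$uc_1c_2,\quad u'c_2c_3,\quad vc_3c_4,\quad v'c_4c_1,\quad uvw,\quad u'v'w$$
are triangles. The only other possible edges are chords of $C$. The chord $c_1c_3$ would give the disjoint cycles $uc_1c_3c_2$ and $vc_4v'w$, and $c_2c_4$ is symmetric. ∎

**Lemma 8.** *Let $K$ be a solid free graph with $n\ge6$ vertices. Then either $K=K_{3,3}$, or $K$ has minimum degree at least 4 and has two edge-disjoint safe triangles.*

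*Proof.* First suppose that $y$ is a cubic vertex, so $n\le7$ by Lemma 7. Each of the three vertices of $N(y)$ has at least two neighbours in $M=K-N[y]$. If it has exactly two, they are nonadjacent. For $n=6$ this gives $K=K_{3,3}$.

For $n=7$, (S4) shows that $M$ contains a path $pqr$. Then all of $N(y)$ is adjacent to $p$ and $r$. The vertex $q$ has a neighbour in $N(y)$, so it lies in a triangle, and hence it has two such neighbours. Thus $K$ contains $K_{3,\hat1,3}$ with sides $N(y)$ and $\{y,p,r\}$, a contradiction.

Now let $K$ have minimum degree at least 4, and let $m$ be its number of edges.

- If $n=6$, then $\overline K$ is a matching. It has at least two edges, because $K$ does not contain $K_6^-$. So $m\le13$ and $K$ contains the octahedron, whose alternate faces are four edge-disjoint triangles.
- If $n=7$, then $\overline K$ has maximum degree at most 2, and no 4-cycle by (S2). If it is acyclic, has a 5-cycle, or has a triangle, then it is contained in the complement of $\overline{C_7}$, $C_5+\overline{K_2}$ or $K_{3,\hat1,3}$, respectively. So it has a 6-cycle, and $K$ is a triangular prism with a universal vertex. Thus $m=15$, and $K$ has five edge-disjoint triangles.
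- If $n\ge8$, then $n=9$, $m=18$, and $K$ has six edge-disjoint triangles by Lemma 7.

Each ΔY-operation lowers $m-n$ by one. Applying it to all the listed triangles gives a connected graph with $|E|-|V|\le3$, which is free by (E). Any of these triangles can be treated first, so each is safe by Corollary 5(a). ∎

## 5. One reduction always exists

**Proposition 9.** *Every nonempty free graph $\Gamma$ of minimum degree at least 3 has cubic twins or a safe triangle.*

*Proof.* Suppose it has neither. For $B\subseteq V(\Gamma)$, let $\Gamma_B$ consist of the vertices $N[B]$, the edges of $\Gamma$ with an end in $B$, and a new vertex $y$ adjacent to $N(B)$. Call $B$ a *fragment* if $|B|\ge2$, $|N(B)|\le3$ and $\Gamma_B$ is free. For example, $V(\Gamma)$ is a fragment. Choose a minimal fragment $B$ and put $S=N(B)$.

A component of $\Gamma[B]$ with at least two vertices is a fragment, and two singleton components would be cubic twins. So $\Gamma[B]$ is connected.

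*Step 1: $\Gamma_B$ has no safe triangle.* No triangle of $\Gamma_B$ contains $y$. Write $\Gamma=(\Gamma_B-y)\cup(\Gamma-B)$. In the notation of Lemma 4, $(\Gamma-B)^+$ is obtained from $\Gamma$ by contracting $B$, so it is free. By that lemma, a triangle that is safe in $\Gamma_B$ would be safe in $\Gamma$.

In particular, no cubic vertex of $\Gamma_B$ lies in a triangle. Indeed, the ΔY-operation on such a triangle yields a subdivision of a subgraph of $\Gamma_B$.

*Step 2: $|N[B]|\ge6$, $|S|\ge2$, and each $s\in S$ has at least two neighbours in $B$.* If $|N[B]|\le5$, then two adjacent vertices of $B$ have a common neighbour, and $\Gamma_B$ has at most 11 edges. This triangle is safe by (E), contrary to Step 1. So $|N[B]|\ge6$, and $|B|\ge3$.

If $|S|\le1$, choose $p\in B$ such that $S\cup\{p\}$ is a clique. Adding to $\Gamma$ a vertex adjacent to this clique keeps it free, by (D). So $B\setminus\{p\}$ is a fragment, a contradiction.

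If $s\in S$ has only one neighbour $p$ in $B$, then contracting $ys$ in $\Gamma_B$ again shows that $B\setminus\{p\}$ is a fragment. This proves Step 2.

If $|S|=3$, put $K=\Gamma_B$. If $S=\{s_1,s_2\}$, let $K$ be $\Gamma_B$ with the path $s_1ys_2$ replaced by an edge $s_1s_2$. Then $K$ is free, has at least six vertices, and has minimum degree at least 3. The minimality of $B$ gives:

**(∗)** There is no cut $(Z,X,U)$ of $K$ such that $Z\subsetneq B$, $|Z|\ge2$, and some component of $K[U]$ has neighbourhood $X$.

Indeed, contracting that component would show that $Z$ is a fragment.

*Step 3: $K$ is solid.* Suppose that a cubic vertex $v$ lies in a triangle of $K$. By Step 1, $|S|=2$ and the triangle uses $s_1s_2$. Then $S\subseteq N_K[v]$, and the cut $(V(K)\setminus N_K[v],\,N_K(v),\,\{v\})$ contradicts (∗). This proves (S1).

Suppose that $(U_1,X,U_2)$ is a proper cut with $|X|$ minimum. Every component $W$ of $K-X$ has neighbourhood $X$. Otherwise $|N_K(W)|\le2$, so $|W|\ge2$, and $N_K(W)$ gives a smaller proper cut.

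We can arrange that $y\notin X$. If $y\in X$, then $y$ has a neighbour on each side, so one side, say $U_1$, contains exactly one neighbour $s$ of $y$. If $U_1=\{s,z\}$, then $z$ is cubic with neighbourhood $\{s\}\cup(X\setminus\{y\})$. As $s$ also has a neighbour in $X\setminus\{y\}$, this violates (S1). So $|U_1|\ge3$. Moving $s$ into $X$ and $y$ into $U_2$ then gives another minimum proper cut, as desired.

Now one side, say $U_1$, is contained in $B$. If $|S|=3$, take the side avoiding $y$. If $|S|=2$, take a side avoiding both ends of the edge $s_1s_2$. Also $U_1\ne B$, since otherwise $S\subseteq X$ and $U_2\subseteq\{y\}$. This contradicts (∗), and proves (S2).

*Step 4.* Apply Lemma 8. If $K=K_{3,3}$, then $|S|=2$ because $|N[B]|\ge6$, and $B$ contains cubic twins of $\Gamma$. Otherwise $K$ has no cubic vertex, so again $|S|=2$, and $K$ has two edge-disjoint safe triangles. One of them avoids the edge $s_1s_2$. By (D) it is safe in $\Gamma_B$, contrary to Step 1. ∎

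## 6. The upper bound

**Proposition 10.** *Let $d\in\{2,3\}$. Let $\Gamma$ be a nonempty graph with no minor in $\mathcal F_d$ and no two adjacent large vertices. Then $\Gamma$ is $d$-collapsible.*

*Proof.* Fusions keep the large vertices pairwise nonadjacent. By induction it suffices, when $|V(\Gamma)|\ge2$, to find one or two fusions whose result has no minor in $\mathcal F_d$. Two kinds of fusion produce a minor of $\Gamma$:

1. fusing adjacent small vertices $u,v$ with $|N(\{u,v\})|\le d$, which contracts $uv$;
2. fusing small vertices $u,v$ with $N(u)\subseteq N(v)$, which deletes $u$.

Assume that neither is available. Then all neighbours of a vertex of degree at most 2 are large. There is no vertex of degree 1, since it could be fused with another neighbour of its large neighbour. There is no isolated vertex, since it could be fused with any other small vertex, and one exists. No two vertices of degree 2 have the same neighbourhood.

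Suppressing the vertices of degree 2 therefore gives a nonempty simple graph $\Gamma'$ of minimum degree at least 3. We recover $\Gamma$ by subdividing, once each, exactly those edges of $\Gamma'$ whose ends are both large. For $d=2$, this contradicts Dirac's theorem.

Let $d=3$. Cubic twins of $\Gamma'$ would allow a fusion of the second kind. So $\Gamma'$ has a safe triangle $abc$, by Proposition 9. If two of $a,b,c$ were small, they would allow a fusion of the first kind. If only $a$ were small, then $a$ and the vertex subdividing $bc$ would allow one of the second kind.

Hence $a,b,c$ are all large. Fuse the three vertices subdividing $ab$, $bc$ and $ca$. The result is a subdivision of the graph obtained from $\Gamma'$ by the ΔY-operation on $abc$, so it is free. ∎

**Proposition 11.** *Let $d\ge2$ and let $H$ be a (≥2)-subdivision of a multigraph $G$. If $I=I(G)$ is $d$-collapsible, then $\operatorname{tww}(H)\le d$.*

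*Proof.* We imitate the fusions in $H$. All edges at an original vertex are kept black until that vertex takes part in a fusion.

A *state* consists of a partition $\mathcal Q$ of $V(I)$ and a set of *sleeping* vertices of $G$, each of which is a singleton class. The other classes are called *blobs*, and must have degree at most $d$ in $I/\mathcal Q$.

Start with all classes singletons and all vertices of $G$ sleeping. By collapsibility, we can reach the state consisting of a single blob by steps of two kinds:

- *wake* a sleeping vertex of degree at most $d$ in $I/\mathcal Q$, making it a blob;
- *fuse* two blobs into a blob.

To each state we assign a partition of $V(H)$. Call an edge of $G$ *waiting* if it is subdivided exactly twice and its ends are sleeping. The sleeping vertices and the inner vertices of waiting edges are *idle*, and each of them forms a singleton part.

For a blob $X$, consider the original vertices in $X$ and the non-idle inner vertices of the edges in $X$. Divide them into the following parts:

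- for each sleeping neighbour $a$ of $X$ in $I/\mathcal Q$, the *port* $X_a$ consists of those adjacent to $a$ in $H$;
- the *core* $X_0$ consists of the rest.

The ports are disjoint, because no vertex of $H$ is adjacent to two original vertices. Empty parts are ignored, and merging with an empty part just means renaming.

A vertex of $X_a$ has one neighbour other than $a$. That neighbour lies in $X_0$, since otherwise their edge of $G$ would be waiting. Consequently:

- idle vertices have no red edges;
- the only possible red neighbour of a port is its core;
- a core $X_0$ is adjacent only to its own ports and to cores of blobs adjacent to $X$.

In particular, $X_0$ has at most one neighbour for each neighbour of $X$ in $I/\mathcal Q$. So the partition has width at most $d$. It remains to pass between these partitions by single merges.

*Reaching the first state.* For each edge with inner vertices $x_1,\dots,x_k$, where $k\ge3$, merge $x_2,\dots,x_{k-1}$ in order. If the edge is a loop, then also merge $x_1$ with $x_k$. Throughout, original vertices have no red edges and all other parts have degree at most 2.

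*Fusing $X$ and $Y$.* For each common sleeping neighbour $a$, merge $X_a$ with $Y_a$. The only possible red neighbours of the new port are $X_0$ and $Y_0$, and the degree of no core increases. Then merge $X_0$ with $Y_0$. This gives the partition of the new state.

*Waking $a$.* The at most $d$ neighbours of $a$ in $I/\mathcal Q$ are all blobs. For each such blob $X$, merge $X_a$ into $X_0$. Then treat the waiting edges at $a$ one at a time. Let $axyb$ be the subdivision of such an edge, and let $X$ be the blob containing the edge.

- If $b\ne a$, merge $y$ into $X_b$, and then merge $x$ into $X_0$.
- If $b=a$, merge $x$ with $y$, and then merge the result into $X_0$.

Throughout, the red neighbours of $a$ are among the cores of its at most $d$ adjacent blobs. Each core still has at most one neighbour for each neighbour of its blob, with $\{a\}$ taking the place of $X_a$. A port has at most two red neighbours, namely its core and the current $\{x\}$. The part $\{x\}$ or $\{x,y\}$ has degree at most 2, and no other part has a red edge. So the width stays at most $d$, and we arrive at the partition of the new state.

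The partition of the last state is $\{V(H)\}$. ∎

## 7. Proofs of the theorems

*Proof of Theorem 2.* If (a) holds, then $I(G)$ has no minor in $\mathcal F_d$, by (D). Its large vertices lie in the independent set $V(G)$. So Proposition 10 gives (b). Proposition 11 gives (b)⇒(c), and Proposition 6 gives (c)⇒(a). ∎

*Proof of Theorem 1.* Parts (i) and (ii) are contained in Theorem 2. Now let $H$ have girth at least 5.

If $G$ has a $C_1$ minor, then $H$ has an induced cycle of length at least 5. Any first merge in such a cycle creates a part with at least two red edges, so $\operatorname{tww}(H)\ge2$. We may therefore assume that $G$ and $H$ are forests.

(iii) If $G$ has no $K_{1,3}$ minor, then $H$ is a disjoint union of paths. Merging each path from one end, and then merging the components, shows that $\operatorname{tww}(H)\le1$.

Otherwise $H$ contains an induced tree consisting of three paths $c\,m_i\,l_i$, for $i=1,2,3$. In a sequence of width at most 1 for this tree, the first merge must create a part $\{m_i,l_i\}$, say $A=\{m_1,l_1\}$. Creating a second such part gives $c$ two red edges. Merging any other two singletons gives the new part at least two red edges. So does merging $A$ with $c$, with $m_j$ or with $l_j$. Hence $\operatorname{tww}(H)\ge2$.

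(iv) If $G$ has an edge, then $H$ has an induced path on four vertices, in which every first merge creates a red edge. Otherwise $H$ is edgeless and has twin-width 0. ∎
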